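\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The chord log-Minkowski problem]{A short proof of existence and regularity for the chord log-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chord log-Minkowski problem leads to a Monge--Amp\`ere equation containing the Riesz potential of the unknown body. Hu, Huang and Lu proved boundary estimates for this potential, regularity of weak solutions, and long-time existence and subconvergence of a nonlocal Gauss curvature flow. We give a short proof of all these results at full strength. One estimate for the kernel, viewed as a function on the rotation group, yields the boundary estimates and drives both the elliptic and the parabolic bootstrap.
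\end{abstract}

\maketitle

\section{Introduction}

A Minkowski-type problem asks for a convex body at which the differential of a geometric invariant is a given measure. Volume leads in this way to the classical Minkowski problem and to the log-Minkowski problem \cite{BLYZ}. Integral geometry offers another family of invariants, the chord integrals
\[
I_q(\Omega)=\int|\Omega\cap\ell|^q\dd\ell,
\]
where the invariant measure on lines is normalized so that $I_1$ is volume.

Let $\Omega\subset\R^n$, $n\ge2$, be a convex body, always with the origin in its interior. Write $h$, $\rho$ and $\nu$ for its support function, radial function and outer unit normal, and $\rho_z$ for its radial function about $z\in\pd\Omega$. Let $\sigma$ be $(n-1)$-dimensional Hausdorff measure and $\omega_n$ the volume of the unit ball. Lutwak--Xi--Yang--Zhang \cite{LXYZ} showed that the differential of $I_q$ is the chord measure
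\[
F_q(\Omega,\eta)=\frac{2q}{\omega_n}\int_{\nu^{-1}(\eta)}\widetilde V_{q-1}(\Omega,z)\dd\sigma(z),
\qquad
\widetilde V_q(\Omega,z)=\frac1n\int_{\sn\cap\{\rho_z>0\}}\rho_z(u)^q\dd u.
\]
They introduced the cone-chord measure $\mathrm dG_q=h\dd F_q/(n+q-1)$ and posed the following question.

\emph{The Chord Log-Minkowski Problem:} Which measures on $\sn$ have the form $G_q(\Omega,\cdot)$?

Weak solutions were constructed in \cite{LXYZ,GXZ}. For a measure with density $\frac{2q}{(n+q-1)\omega_n}f$, the problem is the equation
\begin{equation}\label{MA}
h\det(\nabla^2h+hI)\,\widetilde V_{q-1}(\Omega,\nabla h+hx)=f\quad\text{on }\sn.
\end{equation}
Its smooth theory is due to Hu--Huang--Lu \cite{HHL}. The four theorems below are theirs, and our purpose is to simplify the proofs. The first concerns regularity.

\begin{theorem}\label{thmReg}
Let $q\ge1$, let $k\ge0$ be an integer, and let $0<\alpha<1$. If $G_q(\Omega,\cdot)$ has a positive density in $C^{k,\alpha}(\sn)$, then $h$ and $\pd\Omega$ are of class $C^{k+2,\alpha}$.
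\end{theorem}

\begin{corollary}\label{cor}
For $q,k,\alpha$ as above and every even positive $f\in C^{k,\alpha}(\sn)$, equation \eqref{MA} has an even solution in $C^{k+2,\alpha}(\sn)$, which is smooth when $f$ is.
\end{corollary}

In \cite{HHL} these two results are stated for origin-symmetric bodies and $q\le n+1$. Larger $q$ is reached there through the flow
\begin{equation}\label{flow}
\pd_tY=-\frac{f(\nu)\,\kappa}{\widetilde V_{q-1}(\Omega_t,Y)}\,\nu+Y,\qquad Y(\cdot,0)=Y_0,
\end{equation}
where $Y(\cdot,t)$ parametrizes $\pd\Omega_t$ over $\sn$ and $\kappa$ is the Gauss curvature. Variants of this flow appear in \cite{HHLW,ZZ}. Put
\[
I^*=\frac{2q}{(n+q-1)\omega_n}\int_\sn f\dd x.
\]

\begin{theorem}\label{thmFlow}
Let $q>3$ and let $f$ be smooth, even and positive. Let $\Omega_0$ be smooth, origin-symmetric and uniformly convex, with $I_q(\Omega_0)=I^*$. Then \eqref{flow} has a smooth solution for all $t\ge0$, consisting of bodies with the same three properties. Along some sequence $t_j\to\infty$ they converge in $C^\infty$ to such a body, whose support function solves \eqref{MA}.
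\end{theorem}

The difficulty in both theorems is that $\widetilde V_{q-1}$ is a singular integral evaluated on the boundary of its domain. Its regularity there is described by the next two results, in which $k\ge1$ is an integer. H\"older norms on $\pd\Omega$ are taken through the radial map $u\mapsto\rho(u)u$.

\begin{theorem}\label{thmV}
Let $\rho\in C^{k,\alpha}(\sn)$ with $0\le\alpha\le1$.
\begin{itemize}
\item[(i)] If $q>1$, then $\widetilde V_q\in C^{k,\alpha}(\pd\Omega)$.
\item[(ii)] If $0<q\le1$ and $0<\beta<\alpha+q-1$, then $\widetilde V_q\in C^{k,\beta}(\pd\Omega)$.
\item[(iii)] If $-1<q<0$ and $0<\beta<\alpha+q$, then $\widetilde V_q\in C^{k-1,\beta}(\pd\Omega)$.
\end{itemize}
Each norm is bounded in terms of $n$, $k$, the exponents, $\|\rho\|_{k,\alpha}$ and $1/\min\rho$.
\end{theorem}

For $a>0$, polar coordinates show that $\widetilde V_a$ is the case $\omega\equiv a/n$, $\phi\equiv1$ of the generalized Riesz potential
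\begin{equation}\label{Na}
N_a(z)=\int_\Omega K(y-z)\phi(y)\dd y,\qquad K(y)=\omega(y/|y|)\,|y|^{a-n}.
\end{equation}

\begin{theorem}\label{thmN}
Let $\rho\in C^{k,\alpha}(\sn)$ and $\omega\in C^{k,\alpha}\cap C^{1,1}(\sn)$ with $0\le\alpha\le1$.
\begin{itemize}
\item[(i)] If $a>1$ and $\phi\in C^{k-1,\alpha}(\Omega)$, then $N_a\in C^{k,\alpha}(\pd\Omega)$.
\item[(ii)] If $0<a\le1$, $0<\beta<\alpha+a-1$ and $\phi\in C^{k,\alpha}(\Omega)$, then $N_a\in C^{k,\beta}(\pd\Omega)$.
\end{itemize}
Each norm is bounded in terms of $n$, $k$, the exponents, $1/\min\rho$ and the indicated norms of $\rho,\omega,\phi$.
\end{theorem}

The proofs become shorter for two reasons.

First, we rotate the point of evaluation and the variable of integration together, and bound the full H\"older norm of the kernel as a function of the rotation (Lemma \ref{kernel}). This norm is no more singular than the kernel itself, so it can simply be integrated. Together with an interpolation inequality, this takes the place of the fifteen lemmas of \cite[Section 3]{HHL}.

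Second, along the flow we treat the potential as a function $U(z,t)$ on all of $\R^n$. The curvature estimates then need only bounds for $U$, $DU$, $D^2U$ and $U_t$. Moreover, $DU$ and $U_t$ are surface integrals to which Lemma \ref{kernel} applies directly, in parabolic H\"older norms and in the Gauss parametrization. Thus the standard estimate for local concave equations and one induction give all higher derivatives. We need neither the nonlocal linearized equation, nor the elliptic estimates on time slices, nor the separate inductions in space and time of \cite[Section 7]{HHL}. We also include a proof of short-time existence, which is only indicated there.

The overall plan remains that of \cite{HHL}, as do the functionals of Section \ref{secFlow} and the idea of gaining a derivative by estimating the gradient of $N_a$. No result of that paper is used. Simultaneous rotation is a known device. It is applied to integer derivatives in \cite[Section 7]{HHL}, and to H\"older estimates for the fractional mean curvature, the quantity in Theorem \ref{thmV}(iii), by Cesaroni--Novaga \cite[Section 3]{CN}; see also \cite{CFW}. Barrios--Ros-Oton--Weidner \cite[Lemma 2.1]{BRW} prove an analogue of Lemma \ref{kernel} for translations. The test functions in Section \ref{secCurv} are Tso's \cite{Tso} and one of Pogorelov type, as in \cite{CW,LSW,HHL}. The minimization behind Corollary \ref{cor} follows \cite{BLYZ,LXYZ}.

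Section \ref{secPre} states the results that we quote. Section \ref{secRiesz} proves Theorems \ref{thmN}, \ref{thmV} and \ref{thmReg}. Section \ref{secFlow} gives the $C^0$ estimate and Corollary \ref{cor}. Sections \ref{secPot} and \ref{secCurv} estimate the potential and the curvatures along the flow, and Section \ref{secEnd} proves Theorem \ref{thmFlow}.

\section{Preliminaries}\label{secPre}

We write $D$ for Euclidean derivatives. The symbol $\nabla$ and lower indices denote covariant derivatives in an orthonormal frame $\{e_i\}$ on $\sn$, and repeated indices are summed. Set
\[
X=\nabla h+hx,\qquad b=\nabla^2h+hI,\qquad (b^{ij})=b^{-1}.
\]
If $b>0$, then $X$ is the inverse Gauss map and has Jacobian $\det b=1/\kappa$. For smooth $h$, the tensor $b_{ijk}$ is symmetric, and
\begin{equation}\label{structure}
X_i=b_{ik}e_k,\qquad X_{ij}=b_{ijk}e_k-b_{ij}x,\qquad b_{ii11}-b_{11ii}=b_{ii}-b_{11}\ \text{ for each } i.
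\end{equation}

For $q\ge1$, the functional $I_q$ is continuous and homogeneous of degree $n+q-1$. If $\Omega_s$ is the Wulff shape of $h+sg+o(s)$, with $g$ continuous and $o(s)$ uniform on $\sn$, then \cite[Theorem 5.5]{LXYZ} gives
\begin{equation}\label{variation}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}I_q(\Omega_s)=\int_\sn g\dd F_q.
\quad\text{In particular,}\quad
\int_\sn h\dd F_q=(n+q-1)I_q.
\end{equation}

For nonintegral $s>0$, let $C^s$ be the usual H\"older space and $\cP^s=C^{s,s/2}$ the parabolic one. For $s<1$, the latter consists of the bounded $s$-H\"older functions for the parabolic distance $|x-x'|+|t-t'|^{1/2}$. A bounded function $v$ lies in $\cP^{s+1}$ when $\nabla v\in\cP^s$ and, in addition,
\begin{equation}\label{recursion}
v\text{ is $\tfrac{s+1}2$-H\"older in $t$ if }s<1,\qquad v_t\in\cP^{s-1}\text{ if }s>1.
\end{equation}
These spaces are algebras and are stable under composition with smooth functions. We quote three standard theorems, all about local equations.

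\smallskip
\textbf{(A)} (Caffarelli \cite{C1,C2,C3}.) If the surface area measure of $\Omega$ has a density between two positive constants, then $h\in C^{1,\eps}$ for some $\eps>0$. If this density is also in $C^s$, with $s>0$ nonintegral, then $h\in C^{s+2}$ and $b>0$.

\smallskip
\textbf{(B)} (Evans--Krylov estimate; see \cite{Kr} and \cite[Theorems 1.1 and 4.13]{W}.) Let $\mathcal G(M,x,t)$ be concave and uniformly elliptic in the symmetric matrix $M$. Suppose that $|\mathcal G(0,x,t)|\le A$ and that $\mathcal G(M,\cdot,\cdot)$ has Lipschitz constant at most $A(1+|M|)$ for the parabolic distance. Then classical solutions of $v_t=\mathcal G(D^2v,x,t)$ with $|v|\le A$ on the unit backward cylinder are bounded in $\cP^{2+\eps}$ on the cylinder of radius $1/2$. The bound and $\eps\in(0,1)$ depend only on $A$, the dimension and the ellipticity constants.

\smallskip
\textbf{(C)} (Schauder estimate \cite[Chapter IV]{LSU}.) A linear uniformly parabolic equation on $\sn\times[0,\tau]$, with coefficients and right side in $\cP^s$ and initial value in $C^{s+2}$, has a unique solution in $\cP^{s+2}$. Its norm is bounded in terms of the data, uniformly for $\tau\le1$. Away from $t=0$, the estimate holds with the supremum of the solution in place of the norm of the initial value.

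\section{Boundary regularity of the Riesz potential}\label{secRiesz}

\subsection{The kernel on the rotation group}

Fix $e\in\sn$ and let $R$ range over $SO(n)$. The norm $\|\cdot\|_{m,\alpha}$ of an expression containing $R$ is its $C^{m,\alpha}$ norm as a function of $R$, where $m\ge0$ and $0\le\alpha\le1$. For $u\in\sn$, the map $R\mapsto Ru$ is a submersion onto $\sn$. Hence $\|g(Ru)\|_{m,\alpha}$ is equivalent to the norm of $g$ in $C^{m,\alpha}(\sn)$, uniformly in $u$. The same is true for $\cP^s$.

\begin{lemma}\label{kernel}
Let $\Phi:\R^n\to\R^n$ and $K:\R^n\setminus\{0\}\to\R$ be positively homogeneous of degrees $1$ and $d$, with $\Phi\in C^{m+1,\alpha}(\sn)$ and $K\in C^{m,\alpha}\cap C^{0,1}(\sn)$. Let $x\in\R^n\setminus\{e\}$ satisfy $|\Phi(Rx)-\Phi(Re)|\ge c|x-e|$ for all $R$, where $c>0$. Then
\[
\bigl\|K\bigl(\Phi(Rx)-\Phi(Re)\bigr)\bigr\|_{m,\alpha}\le C|x-e|^d,
\]
with $C$ depending only on $n,m,d,c$ and the indicated norms. If $K$ is smooth and $\Phi$ also depends on $t$, with $D\Phi|_{\sn}\in\cP^s$, then the same estimate holds in $\cP^s$.
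\end{lemma}

\begin{proof}
Put $x_\lambda=e+\lambda(x-e)$, which vanishes for at most one $\lambda$. Since $D\Phi$ is homogeneous of degree $0$,
\[
Z(R):=\frac{\Phi(Rx)-\Phi(Re)}{|x-e|}
=\int_0^1D\Phi\Bigl(R\frac{x_\lambda}{|x_\lambda|}\Bigr)\,R\frac{x-e}{|x-e|}\dd\lambda.
\]
So $Z$ is bounded in the norm under consideration, independently of $x$, and takes values in a fixed annulus $c\le|Z|\le C$. Therefore $K(Z)$ is bounded in that norm too; for $m=0$ this uses $K\in C^{0,1}$. The function to be estimated equals $|x-e|^dK(Z)$.
\end{proof}

In the rest of this section, $\Phi(x)=\rho(x/|x|)\,x$. This map takes the unit ball onto $\Omega$, has Jacobian $\rho(x/|x|)^n$, and has inverse $y\mapsto y/\rho(y/|y|)$. It is thus bi-Lipschitz on $\R^n$, with constants controlled by $\|\rho\|_{C^1}$ and $1/\min\rho$.

\begin{lemma}\label{basic}
If $a>0$, $\rho\in C^{m+1,\alpha}$, $\omega\in C^{m,\alpha}\cap C^{0,1}$ and $\phi\in C^{m,\alpha}$, then $N_a\in C^{m,\alpha}(\pd\Omega)$. Its norm is bounded in terms of $n,m,a$, $1/\min\rho$ and these norms.
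\end{lemma}

\begin{proof}
Substituting $y=\Phi(Rx)$ in \eqref{Na} gives
\[
N_a(\Phi(Re))=\int_{|x|<1}K\bigl(\Phi(Rx)-\Phi(Re)\bigr)\,\phi(\Phi(Rx))\,\rho(Rx/|x|)^n\dd x.
\]
By Lemma \ref{kernel}, the integrand has $C^{m,\alpha}$ norm at most $C|x-e|^{a-n}$, and this is integrable in $x$.
\end{proof}

\subsection{Higher regularity}

We identify functions on $\pd\Omega$ with functions on $\sn$ through $\Phi$. The normal and the area element are
\begin{equation}\label{normal}
\nu(u)=\frac{\rho u-\nabla\rho}{\sqrt{\rho^2+|\nabla\rho|^2}},\qquad j(u)=\rho^{n-2}\sqrt{\rho^2+|\nabla\rho|^2}.
\end{equation}
If $\rho\in C^{k,\alpha}$, both are in $C^{k-1,\alpha}$. For $0<\beta<\alpha$ and $u,v\in\sn$, we then have
\begin{equation}\label{interp}
\|\nu(Ru)-\nu(Rv)\|_{k-1,\beta}\le C|u-v|^{\alpha-\beta}.
\end{equation}
Indeed, differentiating at most $k-1$ times along right-invariant vector fields gives an expression $E(R)=g(Ru)-g(Rv)$, where $g\in C^{0,\alpha}$ is a derivative of $\nu$ along rotation fields. Now $|E|\le C|u-v|^\alpha$, and
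\[
|E(R)-E(R')|\le C\min\{|u-v|,|R-R'|\}^\alpha\le C|u-v|^{\alpha-\beta}|R-R'|^\beta.
\]

\begin{proof}[Proof of Theorem \ref{thmN}]
(i) Since $a>1$, we have $K\in W^{1,1}_{\rm loc}(\R^n)$. Thus $N_a\in C^1(\R^n)$ and
\[
DN_a(z)=-\int_\Omega DK(y-z)\phi(y)\dd y.
\]
This is a potential of order $a-1>0$ whose kernel lies in $C^{k-1,\alpha}\cap C^{0,1}(\sn)$. Lemma \ref{basic} gives $DN_a\in C^{k-1,\alpha}(\pd\Omega)$, and the chain rule gives (i).

(ii) Let $\xi$ be a unit tangent vector at $z\in\pd\Omega$, and let $\lambda>1$, so that $\lambda z\notin\Omega$. Integration by parts and $\langle\nu(z),\xi\rangle=0$ yield
\begin{multline}\label{parts}
\langle DN_a(\lambda z),\xi\rangle=\Bigl\langle\int_\Omega K(y-\lambda z)D\phi(y)\dd y\\
-\int_{\pd\Omega}K(y-\lambda z)\phi(y)\bigl(\nu(y)-\nu(z)\bigr)\dd\sigma(y),\ \xi\Bigr\rangle.
\end{multline}
As $|x-\lambda u|\ge|x-u|$ for $|x|\le1=|u|$, the bi-Lipschitz property gives $|y-\lambda z|\ge c|y-z|$ for $y\in\Omega$. The two integrands are therefore bounded by $C|y-z|^{a-n}$ and $C|y-z|^{a+\alpha-n}$. Since $a>0$ and $a+\alpha>1$, both integrals converge uniformly in $z$ as $\lambda\downarrow1$. So $N_a\in C^1(\pd\Omega)$, and its differential is the right side of \eqref{parts} at $\lambda=1$.

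At $\lambda=1$, the first integral is in $C^{k-1,\alpha}$ by Lemma \ref{basic}. For $z=\Phi(Re)$, the second equals
\[
\int_\sn K\bigl(\Phi(Ru)-\Phi(Re)\bigr)\bigl(\nu(Ru)-\nu(Re)\bigr)\,\phi(\Phi(Ru))\,j(Ru)\dd u.
\]
By Lemma \ref{kernel} and \eqref{interp}, the integrand has $C^{k-1,\beta}$ norm at most $C|u-e|^{a-n+\alpha-\beta}$. This is integrable over $\sn$ because $\beta<\alpha+a-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
Parts (i) and (ii) are cases of Theorem \ref{thmN}. For (iii), central projection from $z$ turns the definition of $\widetilde V_q$ into
\[
\widetilde V_q(\Omega,z)=\frac1n\int_{\pd\Omega}|y-z|^{q-n}\langle y-z,\nu(y)\rangle\dd\sigma(y).
\]
Put $z=\Phi(Re)$ and $y=\Phi(Ru)$. Let $\gamma:[0,\theta]\to\sn$ be a shortest unit-speed geodesic from $e$ to $u$. Since $D\Phi(R\gamma)R\gamma'$ is orthogonal to $\nu(R\gamma)$,
\[
\langle y-z,\nu(y)\rangle=\int_0^\theta\bigl\langle D\Phi(R\gamma)R\gamma',\ \nu(Ru)-\nu(R\gamma)\bigr\rangle\dd s.
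\]
By \eqref{interp}, this has $C^{k-1,\beta}$ norm at most $C|u-e|^{1+\alpha-\beta}$. By Lemma \ref{kernel}, the whole integrand, including $j(Ru)$, has norm at most $C|u-e|^{q-n+1+\alpha-\beta}$. This is integrable over $\sn$ because $\beta<\alpha+q$.
\end{proof}

\subsection{Regularity of weak solutions}

From now on we use the notation
\begin{equation}\label{UV}
a=q-1,\qquad K(y)=\frac an|y|^{a-n},\qquad U=K*\chi_\Omega,\qquad V=U\circ X,
\end{equation}
so that $U=\widetilde V_{q-1}(\Omega,\cdot)$ on $\pd\Omega$. When $q=1$ we set instead $U\equiv\omega_n/2$, which is the value of $\widetilde V_0$ at almost every boundary point.

\begin{proof}[Proof of Theorem \ref{thmReg}]
The function $U$ is positive and locally H\"older continuous on $\R^n$. For $a>0$ this holds because $K(\cdot+z)-K=O(|z|^\theta)$ in $L^1_{\rm loc}$ for $0<\theta<\min\{a,1\}$. By hypothesis, there is a positive $f\in C^{k,\alpha}$ with
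\[
\int_{\nu^{-1}(\eta)}U\dd\sigma=\int_\eta\frac fh\dd x\qquad\text{for all Borel sets }\eta\subset\sn.
\]
The surface area measure thus has a density between positive constants, and (A) gives $h\in C^{1,\eps}$. Then $X(x)$ is the only boundary point with normal $x$, so this density equals $f/(hV)$ and is H\"older continuous. By (A) again, $b>0$ and $h\in C^{s+2}$ for some nonintegral $s>0$.

For any such $s$, the map $x\mapsto X/|X|$ is a $C^{s+1}$ diffeomorphism of $\sn$ with inverse $u\mapsto\nu(u)$. Hence $\nu$ and $\rho=|X|\circ\nu$ are in $C^{s+1}$. By \eqref{normal}, $\nabla\rho=\rho u-\rho\nu/\langle\nu,u\rangle$, so in fact $\rho\in C^{s+2}$. Lemma \ref{basic} now gives $V\in C^{s+1}$, and (A) lets us replace $s$ by $\min\{s+1,k+\alpha\}$. After finitely many steps, $h$ and $\rho$ are in $C^{k+2,\alpha}$.
\end{proof}

\section{The nonlocal flow and its functionals}\label{secFlow}

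For an even, positive and continuous $f$, let $J(\Omega)=\int_\sn f\log h\dd x$.

\begin{lemma}\label{compact}
Let $q\ge1$ and $A>0$. Origin-symmetric bodies with $J\le A$ and $I_q=I^*$ satisfy $1/C\le h\le C$, where $C=C(n,q,f,A)$.
\end{lemma}

\begin{proof}
If $h$ is largest at $x_0$, then $\pm h(x_0)x_0\in\Omega$, so $h(x)\ge h(x_0)|\langle x,x_0\rangle|$. As $\log|\langle x,x_0\rangle|$ is integrable, $J\le A$ bounds $h(x_0)$. Then $I^*\le(\diam\Omega)^{q-1}I_1(\Omega)\le C\min h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu=(n+q-1)^{-1}\int f\dd x$. The functional $J-\mu\log I_q$ is scale invariant. By Lemma \ref{compact} and Blaschke's selection theorem, it has a minimizer $\Omega$ among origin-symmetric bodies, with $I_q(\Omega)=I^*$. For even continuous $g$, the Wulff shape $\Omega_s$ of $he^{sg}$ satisfies $J(\Omega_s)\le J(\Omega)+s\int fg\dd x$. Hence $s\int fg\dd x-\mu\log I_q(\Omega_s)$ is least at $s=0$, and \eqref{variation} gives
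\[
\int_\sn gf\dd x=\frac{\omega_n}{2q}\int_\sn gh\dd F_q.
\]
Both measures are even, so they coincide. Now apply Theorem \ref{thmReg}.
\end{proof}

In the rest of the paper the hypotheses of Theorem \ref{thmFlow} are in force; in particular $a>2$. With \eqref{UV} applied to $\Omega_t$, we solve
\begin{equation}\label{hflow}
h_t=h-F,\qquad F=\frac f{V\det b},\qquad h(\cdot,0)=h_0.
\end{equation}
Solutions are understood to be even and to have $b>0$. A smooth solution gives one of \eqref{flow}. Indeed, $X_t=X-Fx-\nabla F$, so we may take $Y=X\circ\psi_t$, where $\pd_t\psi_t=(b^{-1}\nabla F)\circ\psi_t$ and $\psi_0=\nu\circ Y_0$.

\begin{lemma}\label{C0}
A smooth solution of \eqref{hflow} on $[0,T)$ satisfies
\begin{equation}\label{dissipation}
\frac{\mathrm d}{\mathrm dt}J(\Omega_t)=-\int_\sn\frac{fh_t^2}{hF}\dd x,
\end{equation}
and $1/C\le h\le|X|\le C$ with $C$ independent of $T$.
\end{lemma}

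\begin{proof}
Since $\mathrm dF_q=\frac{2q}{\omega_n}(f/F)\dd x$, formula \eqref{variation} gives
\[
\frac{\mathrm d}{\mathrm dt}I_q=\frac{2q}{\omega_n}\int_\sn\frac{fh_t}F\dd x=(n+q-1)(I_q-I^*).
\]
Thus $I_q\equiv I^*$ and $\int fh_t/F\dd x=0$. Subtracting this from $J'=\int fh_t/h\dd x$ gives \eqref{dissipation}. The bounds follow from Lemma \ref{compact} and $\max|X|=\max h$.
\end{proof}

\section{Derivatives of the potential}\label{secPot}

The first lemma applies to any family of bodies, whether or not it solves the flow.

\begin{lemma}\label{potential}
Let $h\in\cP^{2+\eps}$, $b>0$ and $1/A\le h\le A$. Then $U$ is $C^1$ in $(z,t)$ and $C^2$ in $z$, and
\begin{equation}\label{layer}
(DU,U_t)(z,t)=\int_\sn K\bigl(X(y,t)-z\bigr)\,\bigl(-y,\,h_t(y,t)\bigr)\det b(y,t)\dd y.
\end{equation}
For $|z|\le A$ and a constant $C=C(n,q,A)$,
\begin{equation}\label{Ubounds}
1/C\le U\le C,\qquad|DU|+|D^2U|\le C,\qquad|U_t|\le C\max_\sn|h_t(\cdot,t)|.
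\end{equation}
If also $|h_t|+|\nabla^2h|\le A$, then $h$, $\nabla h$ and $V$ are Lipschitz for the parabolic distance, with constant $C(n,q,A)$.
\end{lemma}

\begin{proof}
Since $a>2$, we have $K\in W^{2,1}_{\rm loc}(\R^n)$. As $\Omega_t$ lies between the balls of radii $1/A$ and $A$, this gives the regularity in $z$ and the first two bounds.

For the smooth kernels $\frac an(|y|^2+\delta^2)^{(a-n)/2}$, formula \eqref{layer} consists of the divergence theorem and the transport formula for a domain with normal speed $h_t$. (The latter extends from smooth $h$ by mollification.) By convexity, $\sigma(\pd\Omega_t\cap B_r(z))\le Cr^{n-1}$. So the integral of the kernel over $\pd\Omega_t\cap B_r(z)$ is $O(r^{\min\{a,n\}-1})$ for bounded $r$, uniformly in $z$, $t$ and $\delta\le1$. The integrals therefore converge locally uniformly as $\delta\to0$. This proves \eqref{layer} and the bound on $U_t$.

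Finally, apply $\|\nabla v\|_\infty^2\le C\|v\|_\infty\|\nabla^2v\|_\infty$ to $v=h(\cdot,t)-h(\cdot,t')$. It shows that $\nabla h$, and hence $X$, is $\frac12$-H\"older in time. The claim for $V=U(X,t)$ follows from \eqref{Ubounds}.
\end{proof}

The next lemma is the whole bootstrap.

\begin{lemma}\label{bootstrap}
A solution of \eqref{hflow} in $\cP^{2+\eps}$ with smooth initial value is smooth. If it is bounded in $\cP^{2+\eps}$ on $\sn\times[\tau,T)$, with $h\ge c$ and $b\ge cI$ for some $c>0$, then each of its derivatives is bounded on $\sn\times[2\tau,T)$.
\end{lemma}

\begin{proof}
Suppose that $h\in\cP^{s+2}$ and $b\ge cI$. We first show that $V\in\cP^{s+1}$. Take $\Phi(x,t)=|x|\,X(x/|x|,t)$. On $\sn$ we have $D\Phi\,x=X$ and $D\Phi\,e_i=b_{ik}e_k$, so $D\Phi|_\sn\in\cP^s$. Since $h-c$ is a support function,
\[
\langle X(x,t)-X(y,t),x-y\rangle\ge c|x-y|^2\qquad(x,y\in\sn).
\]
Hence Lemma \ref{kernel} applies to points of $\sn$. Put $z=X(Re,t)$ and $y=Ru$ in \eqref{layer}. Because $h_t$ and $\det b$ are in $\cP^s$, the integrand has $\cP^s$ norm at most $C|u-e|^{a-n}$, which is integrable over $\sn$. So $DU(X,t)$ and $U_t(X,t)$ are in $\cP^s$.

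It follows that $\nabla V=\langle DU,\nabla X\rangle\in\cP^s$. If $s>1$, then $V_t=U_t+\langle DU,X_t\rangle\in\cP^{s-1}$. If $s<1$, then $V$ is $\frac{s+1}2$-H\"older in $t$, because $X$ is and $U$ is Lipschitz. By \eqref{recursion}, $V\in\cP^{s+1}$.

Now regard \eqref{hflow} as the local equation $h_t=h-W/\det b$ with the given coefficient $W=f/V\in\cP^{s+1}$. Difference quotients of $h$ along rotations solve linear uniformly parabolic equations whose coefficients and right sides are bounded in $\cP^s$. By (C), $\nabla h\in\cP^{s+2}$. The equation then gives $h_t\in\cP^{s+1}$, so $h\in\cP^{s+3}$. Iteration proves smoothness. Every step comes with an estimate, so the interior form of (C) proves the second assertion.
\end{proof}

\section{Uniform bounds for the curvatures}\label{secCurv}

Let $h$ be a smooth solution of \eqref{hflow} on $[0,T)$. Constants in this section do not depend on $T$, and the potential enters only through \eqref{Ubounds}. Maxima are taken over $\sn\times[0,T']$ with $T'<T$. A maximum at $t=0$ is controlled by $h_0$, so we consider only maxima at positive times.

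\begin{lemma}\label{speed}
We have $F\le C$.
\end{lemma}

\begin{proof}
Choose a constant $r>0$ with $h\ge2r$. Let $Q$ be the maximum of $F/(h-r)$, attained at $(x_0,t_0)$; we may assume $Q\ge1$. Then $|h_t(\cdot,t_0)|\le CQ$ on the whole sphere. At $(x_0,t_0)$,
\[
\nabla F=Q\nabla h,\qquad\nabla^2F+FI\le Q(b-rI).
\]
The first relation gives $|X_t|\le CQ$, so $|V_t|\le CQ$ by \eqref{Ubounds}. The second gives $-b_t\le Q(b-rI)$. Therefore
\[
0\le\pd_t\log\frac F{h-r}=-\tr(b^{-1}b_t)-\frac{V_t}V-\frac{h_t}{h-r}\le Q\,(C-r\tr b^{-1}).
\]
So $b^{-1}$ is bounded at $(x_0,t_0)$. This bounds $F$ there, and hence $Q$.
\end{proof}

\begin{lemma}\label{C2}
We have $C^{-1}I\le b\le CI$.
\end{lemma}

\begin{proof}
Lemma \ref{speed} bounds $\det b$ from below, so the upper bound suffices. Let $w=|X|^2/2$, let $\lambda_{\max}$ be the largest eigenvalue of $b$, and consider a maximum point of
\[
\log\lambda_{\max}+Bw-Ah,
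\]
where $A,B\ge1$ are to be chosen. Take a frame that diagonalizes $b$ at this point and is parallel along geodesics from it, with $b_{11}=\lambda_{\max}$. Then $\log b_{11}+Bw-Ah$ also has a maximum there. We may assume $b_{11}\ge1$. Define
\[
\cL v=\frac{v_t}F-b^{ij}v_{ij}-p_kv_k,\qquad p_k=\langle D\log U(X,t),e_k\rangle=O(1).
\]

We differentiate $-\log F=\log\det b+\log U(X,t)-\log f$. By \eqref{structure} and \eqref{Ubounds},
\begin{align}
-(\log F)_k&=b^{ii}b_{iik}+p_lb_{lk}+O(1),\label{d1}\\
-(\log F)_{11}&=b^{ii}b_{ii11}-b^{ii}b^{jj}b_{ij1}^2+p_kb_{11k}+O(b_{11}^2).\label{d2}
\end{align}
The flow gives $\pd_tb_{11}=b_{11}-F-F_{11}\le b_{11}-F(\log F)_{11}$. In \eqref{d2}, we have $b_{ii11}\le b_{11ii}$ by \eqref{structure}, and keeping only $j=1$ gives $b^{ii}b^{jj}b_{ij1}^2\ge b^{ii}b_{11i}^2/b_{11}$. Hence
\[
\cL\log b_{11}=\frac{\cL b_{11}}{b_{11}}+\frac{b^{ii}b_{11i}^2}{b_{11}^2}\le\frac1F+C_1b_{11},
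\]
with $C_1$ independent of $A$ and $B$. Next,
\[
w_t=|X|^2-hF-h_kF_k,\qquad w_l=h_kb_{kl},\qquad b^{ij}w_{ij}=h_kb^{ii}b_{iik}+\tr b-(n-1)h.
\]
Using \eqref{d1} for $w$, and $b^{ij}h_{ij}\le n-1$ for $h$, we obtain
\[
\cL w\le\frac{|X|^2}F-b_{11}+C,\qquad\cL h\ge\frac hF-C.
\]
At the maximum point, therefore,
\[
0\le\cL(\log b_{11}+Bw-Ah)\le\frac{1+B|X|^2-Ah}F+(C_1-B)b_{11}+C(A+B).
\]
Take $B=C_1+1$. By Lemma \ref{C0}, we can then choose $A$ so that the fraction is negative. This bounds $b_{11}$ at the maximum point, and hence $\lambda_{\max}$ everywhere.
\end{proof}

\section{Smooth solutions to the chord log-Minkowski problem}\label{secEnd}

\begin{lemma}\label{short}
For every smooth even $h_0$ with $b_0>0$, equation \eqref{hflow} has a smooth solution on some interval $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $Lv=F[h_0]\,b_0^{ij}v_{ij}$, and write \eqref{hflow} as
\[
h_t-Lh=\mathcal R[h]:=h-F[h]-Lh.
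\]
Let $\mathcal K$ be the set of even functions on $\sn\times[0,\tau]$ with initial value $h_0$ and $\cP^{5/2}$ norm at most $A$. For large $A$ it is nonempty, convex and compact in the uniform topology. If $\tau$ is small in terms of $A$, its members satisfy $h\ge h_0/2$ and $b\ge b_0/2$.

Let $h\in\mathcal K$. By Lemma \ref{potential}, the differences $h-h_0$ and $V[h]-V[h_0]$ are Lipschitz for the parabolic distance. They vanish at $t=0$, so their $\cP^{1/2}$ norms are at most $C(A)\tau^{1/4}$. The same bound holds for terms quadratic in $\nabla^2(h-h_0)$, since this tensor is bounded in $\cP^{1/2}$ and vanishes at $t=0$. By the choice of $L$, the Taylor expansion of $\mathcal R$ in the variables $(h,V,\nabla^2h)$ about their initial values has no term linear in $\nabla^2(h-h_0)$. Thus
\[
\|\mathcal R[h]-\mathcal R[h_0]\|_{\cP^{1/2}}\le C(A)\tau^{1/4}.
\]

Let $\tilde h$ solve $\tilde h_t-L\tilde h=\mathcal R[h]$ with initial value $h_0$. By (C), it is even and has $\cP^{5/2}$ norm at most $C_0+C(A)\tau^{1/4}$, with $C_0$ independent of $A$ and $\tau$. Fixing $A>C_0$ and then $\tau$ small, we get $\tilde h\in\mathcal K$. Uniform convergence in $\mathcal K$ implies uniform convergence of $\nabla^2h$ and $V[h]$, so $h\mapsto\tilde h$ is continuous by the maximum principle. Schauder's fixed point theorem gives a solution, which is smooth by Lemma \ref{bootstrap}.
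\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFlow}]
Extend the solution of Lemma \ref{short} to a smooth solution on $[0,T)$ that admits no further extension. By Lemmas \ref{C0}, \ref{speed} and \ref{C2}, the functions $h$ and $F$ and the eigenvalues of $b$ lie between positive constants. By Lemma \ref{potential}, $h$, $\nabla h$ and $W=f/V$ are uniformly Lipschitz for the parabolic distance.

The function $b\mapsto-1/\det b$ is concave on positive matrices. Replace it by the infimum of its tangent affine functions at points of $\{C^{-1}I\le b\le CI\}$. This leaves the equation $h_t=h-W/\det b$ unchanged along our solution, and makes the operator concave and uniformly elliptic on all symmetric matrices. In local coordinates, with $h$, $\nabla h$ and $W$ regarded as given coefficients, (B) applies. So $h$ is bounded in $\cP^{2+\eps}$ on $[\tau,T)$ for a fixed small $\tau>0$. By Lemma \ref{bootstrap}, all its derivatives are bounded on $[2\tau,T)$.

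If $T<\infty$, then $h$ extends smoothly to $t=T$ with $b>0$, and Lemma \ref{short} continues it beyond $T$. By the equation, $h_t$ is continuous across $t=T$. The continued solution is therefore in $\cP^{5/2}$, and it is smooth by Lemma \ref{bootstrap}. This contradiction shows that $T=\infty$.

Since $J(\Omega_t)$ is bounded below, \eqref{dissipation} gives $\int_0^\infty\int_\sn h_t^2\dd x\dd t<\infty$. Choose $t_j\to\infty$ with $h_t(\cdot,t_j)\to0$ in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence of $h(\cdot,t_j)$ converges in $C^\infty$ to an even positive function $h_\infty$ with $b>0$. Passing to the limit in $h_t=h-F$ gives $h_\infty=F[h_\infty]$, which is \eqref{MA}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRW} B. Barrios, X. Ros-Oton and M. Weidner, \emph{Higher regularity in nonlocal free boundary problems}, arXiv:2507.20581.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. \textbf{26} (2013), 831--852.

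\bibitem{CFW} X. Cabr\'e, M. M. Fall and T. Weth, \emph{Near-sphere lattices with constant nonlocal mean curvature}, Math. Ann. \textbf{370} (2018), 1513--1569.

\bibitem{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem{C3} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Stability and bifurcation of shrinking spheres for the fractional mean curvature flow}, arXiv:2611.30246.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A logarithmic Gauss curvature flow and the Minkowski problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 733--751.

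\bibitem{GXZ} L. Guo, D. Xi and Y. Zhao, \emph{The $L_p$ chord Minkowski problem in a critical interval}, arXiv:2301.07603.

\bibitem{HHL} J. Hu, Y. Huang and J. Lu, \emph{Smooth solutions to the chord log-Minkowski problem}, arXiv:2304.14220.

\bibitem{HHLW} J. Hu, Y. Huang, J. Lu and S. Wang, \emph{The chord Gauss curvature flow and its $L_p$ chord Minkowski problem}, arXiv:2305.00453.

\bibitem{Kr} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, Dordrecht, 1987.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LSW} Q.-R. Li, W. Sheng and X.-J. Wang, \emph{Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems}, J. Eur. Math. Soc. \textbf{22} (2020), 893--923.

\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang and G. Zhang, \emph{Chord measures in integral geometry and their Minkowski problems}, Comm. Pure Appl. Math. \textbf{77} (2024), 3277--3330.

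\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\bibitem{ZZ} X. Zhao and P. Zhao, \emph{Flow by Gauss curvature to the Orlicz chord Minkowski problem}, arXiv:2308.05332.

\end{thebibliography}

\end{document}
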